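# The Lyndon-Hochschild-Serre spectral sequence for central extensions of abelian groups

Claude

*Autonomous unpublished manuscript*

## Abstract.

We find every differential in the mod-$p$ Lyndon-Hochschild-Serre spectral sequence for a central extension of a finitely generated abelian group by the circle group. For $p=2$ the extension is arbitrary, and for odd $p$ we require that its elements of order $p$ commute. The result is a closed formula for the Poincaré series, which extends Quillen's calculation for extraspecial 2-groups. We deduce the Poincaré series of every finite $p$-group in which some cyclic central subgroup properly contains the derived subgroup, with the same proviso for odd $p$. The examples include Heisenberg groups of arbitrary rank with enlarged centre, and centrally extended loop groups.

## Introduction.

Let $p$ be a prime, let $A$ be a finitely generated abelian group, and let $E$ be a central extension with kernel the circle group $\mathbf T$ and quotient $A$. We write $H^*(.)$ for the mod-$p$ cohomology of a space or of the classifying space of a group, and $P(.)$ for its Poincaré series in a variable $s$. The spectral sequence for $E$ has $E_2$-page $H^*(A)[t]$, where $t$ has degree two. Let $\eta_0\in H^3(A)$ be the reduction of the class of the extension, and define
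$$\eta_{j+1}=P^{p^j}\eta_j\quad(p\text{ odd}),\qquad \eta_{j+1}=Sq^{2^{j+1}}\eta_j\quad(p=2).$$
By the transgression theorem [12], $t^{p^j}$ survives until the $E_{2p^j+1}$-page, where it maps to $\eta_j$ (for a suitable choice of the sign of $t$). This does not determine the spectral sequence, because a product may survive when its factors do not.

A finite central extension of an abelian group by a cyclic group embeds in such an $E$, and Leary [6] computed the cohomology of various $p$-groups by means of this embedding. In [7] he gave a formula for $d_4$ in the spectral sequence with cyclic kernel, and used it to treat the extensions of abelian 3-groups of rank two by $C_3$. Split metacyclic groups were treated by Diethelm [3], and a different spectral sequence for the two-generator Heisenberg groups is studied in [4]. For quotients of arbitrary rank the model is Quillen's calculation [10], in which $A$ is an elementary abelian 2-group and the differentials are given by a regular sequence. For odd $p$ the $\eta_j$ have square zero, so they are never regular. The work on extraspecial groups in [2], [14] and [15] shows how involved the spectral sequence can then become.

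Our answer depends on only two integers. Commutators in $E$ define an alternating pairing $A\times A\to\mathbf T$. Let $V=\{v\in A: pv=0\}$, let $V_1$ be the subgroup of $V$ orthogonal to $V$, and let $V_2$ be the subgroup of $V$ orthogonal to $A$. Put
$$2a=\dim V/V_1,\qquad r=\dim V_1/V_2 .$$
Every element of $V$ lifts to an element of order dividing $p$, so $a=0$ if and only if the elements of order $p$ in $E$ commute. Let $z_b=s^{2p^{a+b}}$, let $h_m$ be the sum of all monomials of degree $m$ in its arguments, and define
$$\Phi_{a,r}=\frac{\prod_{j=1}^a(1-s^{2^j+1})}{(1+s)^r}\ \sum_{d=0}^r s^{r-d}\,h_{r-d}(1-z_0,\ldots,1-z_d)\,\frac{(1+sz_1)\cdots(1+sz_d)}{1-z_d}.$$
In Theorem 6 we show that if $p=2$ or $a=0$, then there are exactly $a+r$ non-zero differentials and
$$P(E)=P(A)\,\Phi_{a,r}.$$
The case $r=0$ is essentially Quillen's. Theorem 7 is the corresponding result for finite $p$-groups. Both are deduced from Theorem 3, which describes the spectral sequence for certain bundles with fibre $B\mathbf T$, and which is preceded by two lemmata.

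We do not settle the case when $p$ is odd and $a>0$, and so we do not obtain the cohomology of the extraspecial groups of odd order. Nor does Theorem 7 apply to groups whose centre equals their derived subgroup.

## Some modules.

Let $R=\mathbf F_p[Z_1,\ldots,Z_r]$, let $\Omega=R\otimes\Lambda[x_1,\ldots,x_r]$, and define
$$\xi_j=\sum_{i=1}^r x_iZ_i^{p^j},\qquad \Omega_j=\Omega/(\xi_0,\ldots,\xi_{j-1}),\qquad N_d=\Omega_{d+1}^{r-d}\quad(0\le d\le r).$$
Here a superscript denotes the part of that degree in the $x_i$. Hilbert series of $R$-modules are written in a variable $z$ that records degree in the $Z_i$, and $z_b$ stands for $z^{p^b}$. This will agree with the notation of the introduction when the $Z_i$ have degree $2p^a$.

**Lemma 1.** *a) If $0\le m<r-j$, then multiplication by $\xi_j$ induces an exact sequence*
$$0\to\Omega_{j+1}^m\to\Omega_j^{m+1}\to\Omega_{j+1}^{m+1}\to0.$$
*b) The Hilbert series of $N_d$ is $h_{r-d}(1-z_0,\ldots,1-z_d)/(1-z)^r$.*

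**Remark.** Part a) is a form of the de Rham-Saito division lemma [11]. We include the short proof.

**Proof.** Only the injectivity in a) needs an argument. Suppose that $\xi_0,\ldots,\xi_j$ become linearly dependent over the residue field of a prime ideal $\mathfrak q$ of $R$. By Moore's determinant [8], the images of the $Z_i$ in that field span an $\mathbf F_p$-space of dimension at most $j$. Then $\mathfrak q$ contains $r-j$ independent linear forms. Hence at a prime of height less than $r-j$ the elements $\xi_0,\ldots,\xi_j$ are part of a basis for $\Omega^1$, and the first map in a) is injective after localization there.

We prove a), together with the assertion that $\Omega_j^m$ has projective dimension at most $m$ whenever $m\le r-j+1$, by induction on $j$ and then on $m$. This assertion holds if $j=0$ or $m=0$, since the modules are then free. Let $m<r-j$, and suppose that it holds for $\Omega_{j+1}^m$ and $\Omega_j^{m+1}$. By the Auslander-Buchsbaum formula, the associated primes of $\Omega_{j+1}^m$ have height at most $m$. The kernel of the first map in a) vanishes at each of these primes, so it is zero. The exact sequence now shows that $\Omega_{j+1}^{m+1}$ has projective dimension at most $m+1$, which completes the induction.

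For b), let $f_j(y)$ be the polynomial in which the coefficient of $y^m$ is the Hilbert series of $\Omega_j^m$. By a), $f_j\equiv(1+yz_j)f_{j+1}$ modulo $y^{r-j+1}$. The Hilbert series of $N_d$ is therefore the coefficient of $y^{r-d}$ in
$$f(y)=\frac{(1+y)^r}{(1-z)^r\,(1+yz_0)\cdots(1+yz_d)}.$$
Substituting $y=w/(1-w)$ in the residue that computes this coefficient, we find that it equals the coefficient of $w^{r-d}$ in
$$(1-w)^{r-d-1}f\Bigl(\frac{w}{1-w}\Bigr)=\frac1{(1-z)^r\prod_{b=0}^d\bigl(1-w(1-z_b)\bigr)}.$$
QED

## The spectral sequence.

Let $T^r$ be the $r$-dimensional torus, with $H^*(T^r)=\Lambda[x_1,\ldots,x_r]$. Let $B=T^r\times B'$, where $B'$ is a connected complex whose cohomology is finite dimensional in each degree. Consider a principal bundle $Y\to B$ with fibre $B\mathbf T=K(\mathbf Z,2)$. It is classified by an element of $H^3(B;\mathbf Z)$, from which we define $\eta_j\in H^*(B)$ as in the introduction.

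Let $a\ge0$, with $a=0$ if $p$ is odd. We say that the bundle has *type* $(a,r)$ if there are classes $Z_1,\ldots,Z_r\in H^{2p^a}(B')$ for which the following conditions hold. (The $x_i$ and $Z_i$ make $H^*(B)$ an $\Omega$-module.)

(i) The sequence $\eta_0,\ldots,\eta_{a-1}$ is regular in $H^*(B)$, and $H=H^*(B)/(\eta_0,\ldots,\eta_{a-1})$ is a free $\Omega$-module.

(ii) The classes $\eta_a$ and $\xi_0$ have the same image in $H$.

These conditions imply that for all $j\geq0$,
$$\eta_{a+j}\equiv\xi_j\quad\text{modulo }(\eta_0,\ldots,\eta_{a+j-1}).\tag{1}$$
Indeed, for odd $p$ the Cartan formula gives $\eta_j=\xi_j$. For $p=2$ write $Sq_1y=Sq^{|y|-1}y$, so that
$$Sq_1(yy')=(Sq_1y)\,y'^2+y^2\,Sq_1y'.$$
This operation sends $\eta_j$ to $\eta_{j+1}$. It sends $\xi_j$ to $\xi_{j+1}$, because $x_i^2=0$. It also maps the ideal $(\eta_0,\ldots,\eta_{m-1})$ into $(\eta_0,\ldots,\eta_m)$. Thus (1) follows from (ii) by induction.

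For the rest of this section and the next we fix a bundle of type $(a,r)$, and consider its Serre spectral sequence, with $E_2=H^*(B)[t]$. Put
$$\tau_j=t^{p^{a+j}},\qquad q_j=2p^{a+j}+1,\qquad \kappa_j=\xi_j\tau_j^{p-1}.$$
By (1) and the transgression theorem, $\tau_j$ survives until $E_{q_j}$. On that page $\xi_0,\ldots,\xi_{j-1}$ are zero, and $d_{q_j}(\tau_j)=\xi_j$. For $I\subseteq\{1,\ldots,r\}$ let $x_I$ be the product of the $x_i$ with $i\in I$. The next lemma supplies enough permanent cycles to exclude all other differentials.

**Lemma 2.** *a) If $I$ has $r-d$ elements, then $x_I\tau_d^e$ is a permanent cycle for all $e\ge0$.*

*b) Each $\kappa_j$ is a permanent cycle.*

**Proof.** Let $J$ be the complement of $I$, and write $T^r=T^I\times T^J$. First restrict the bundle to $T^J\times B'$. The Dickson polynomial
$$\prod_{\lambda\in\mathbf F_p^J}\Bigl(X-\sum_{i\in J}\lambda_iZ_i\Bigr)=X^{p^d}+\sum_{j<d}c_jX^{p^j}$$
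vanishes at $X=Z_i$ for each $i\in J$. Hence $\xi_d+\sum_{j<d}c_j\xi_j$ restricts to zero on $T^J\times B'$. In the spectral sequence for the restricted bundle we therefore have $d_{q_d}(\tau_d)=0$. This is the last differential that $\tau_d$ can support, so $\tau_d$ and its powers are permanent cycles there.

Now let $D$ be a closed disc of dimension $r-d$ in $T^I$. Over $D\times T^J\times B'$ the bundle is pulled back from $T^J\times B'$. Consider the spectral sequence for $B$ relative to the complement of $\operatorname{int}(D)\times T^J\times B'$. By excision it is the spectral sequence over $T^J\times B'$ tensored with a generator $\iota$ of $H^{r-d}(D,\partial D)$. So $\iota\otimes\tau_d^e$ is a permanent cycle in it. The image of this class in the spectral sequence over $B$ is $\pm x_I\tau_d^e$, which proves a).

For b), first let $p$ be odd. Kudo's transgression theorem [5] states that $\eta_j\tau_j^{p-1}$ survives until $E_{2p^j(p-1)+1}$, where it maps to $-\beta\eta_{j+1}$ in the bottom row. This class is zero, since $\beta x_i=0$ and $\beta$ kills $p$th powers. If $p=2$, then $\kappa_j$ survives until $E_{q_j}$, where it maps to $\xi_j^2=0$ in the bottom row. In both cases no later differential can be non-zero on $\kappa_j$. QED

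## Differentials.

Choose a homogeneous $\Omega$-basis for $H$ that contains 1, and let $M$ be its span, so that $H=\Omega\otimes M$. Let $L_j$ be the tensor product of $M$ with the vector space having as basis the square-free monomials in $\kappa_0,\ldots,\kappa_{j-1}$.

**Theorem 3.** *In the Serre spectral sequence for a bundle of type $(a,r)$, the differential $d_q$ is non-zero if and only if $q=2p^j+1$ with $0\le j<a+r$. The $E_\infty$-page has a filtration whose quotients are*
$$F_d=N_d\otimes L_d\otimes\mathbf F_p[\tau_d],\qquad 0\le d\le r.$$

**Remark.** The proof follows Quillen [10] in working through the transgressions one at a time. Lemma 1 takes the place of his regular sequence. It fails in one exterior degree on each page, and the classes left over in that degree are exactly those covered by Lemma 2.

**Proof.** If $a>0$ then $p=2$. For $j<a$ the differential $d_{2^{j+1}+1}$ sends $t^{2^j}$ to $\eta_j$, which by (i) is not a zero divisor modulo its predecessors. Hence in all cases $E_{q_0}=H\otimes\mathbf F_p[\tau_0]$. For $0\le j\le r$ define
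$$U_j=\bigoplus_{m\le r-j}\Omega_j^m\otimes L_j\otimes\mathbf F_p[\tau_j].$$
The elements of $L_j$ represent permanent cycles, $\tau_j$ survives until $E_{q_j}$, and $\xi_0,\ldots,\xi_{j-1}$ vanish on that page. Multiplication therefore defines a map $U_j\to E_{q_j}$. We prove the following statements by induction on $j$.

- This map is injective.
- The page $E_{q_j}$ is spanned by $U_j$ and permanent cycles.
- The quotient $E_{q_j}/U_j$ has a filtration with quotients $F_0,\ldots,F_{j-1}$.

For $j=0$ they hold because $U_0=E_{q_0}$.

Suppose that they hold for some $j<r$, and write $\partial=d_{q_j}$. For $\omega\in\Omega_j^m$ and $l\in L_j$ we have
$$\partial(\omega l\tau_j^e)=\pm e\,\xi_j\omega l\tau_j^{e-1}.$$
If $m=r-j$, then $\omega$ is an $R$-linear combination of monomials $x_I$ with $|I|=r-j$. By Lemma 2 the class $\omega l\tau_j^e$ is then a permanent cycle, and the differential is zero. Thus $U_j$ is a subcomplex of $E_{q_j}$. Every element of $E_{q_j}/U_j$ lifts to a cycle, so there is an exact sequence
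$$0\to H(U_j,\partial)\to E_{q_j+1}\to E_{q_j}/U_j\to0.\tag{2}$$

The complex $U_j$ is the tensor product of $L_j\otimes\mathbf F_p[\tau_{j+1}]$, on which $\partial$ vanishes, with the sum of the spaces $\Omega_j^m\tau_j^e$ for $m\le r-j$ and $0\le e\le p-1$. We read off the homology of this sum from Lemma 1a).

- If $m<r-j$, the homology is $\Omega_{j+1}^m$ for $e=0$ and is zero for $0<e<p-1$. For $e=p-1$ it is $\xi_j\Omega_j^{m-1}\tau_j^{p-1}\cong\Omega_{j+1}^{m-1}\kappa_j$.
- If $m=r-j$, every element is a cycle. For $e<p-1$ the homology is $N_j\tau_j^e$. For $e=p-1$ it is $\Omega_j^{r-j}\tau_j^{p-1}$, which contains $\Omega_{j+1}^{r-j-1}\kappa_j$ with quotient $N_j\tau_j^{p-1}$.

Collecting these terms gives an exact sequence
$$0\to U_{j+1}\to H(U_j,\partial)\to F_j\to0.\tag{3}$$
The quotient $F_j$ is spanned by images of elements with $m=r-j$, and we have seen that these are permanent cycles. By (2) and (3), $E_{q_j+1}$ is spanned by $U_{j+1}$ and permanent cycles. The elements of $U_{j+1}$ survive until $E_{q_{j+1}}$, so $d_q=0$ for $q_j<q<q_{j+1}$. The three statements for $j+1$ now follow from (2) and (3). Note also that $\partial\tau_j=\xi_j$ is non-zero, by the case $m=0$ of Lemma 1a).

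Finally $U_r=R\otimes L_r\otimes\mathbf F_p[\tau_r]=F_r$, and this consists of permanent cycles by Lemma 2. Hence $E_{q_r}=E_\infty$. QED

**Corollary 4.** *For a bundle of type $(a,r)$, $P(Y)=P(B)\,\Phi_{a,r}$.*

**Proof.** The degrees of $Z_i$, $\tau_d$ and $\kappa_j$ are recorded by $z_0$, $z_d$ and $sz_{j+1}$ respectively. By (i), the Poincaré series of $M$ is
$$P(B)\,\frac{(1-z_0)^r}{(1+s)^r}\prod_{j=1}^a(1-s^{2^j+1}).$$
By Lemma 1b), that of $N_d$ is $s^{r-d}h_{r-d}(1-z_0,\ldots,1-z_d)/(1-z_0)^r$. Now add the series of the $F_d$. QED

## Abelian quotients.

The space $BA$ need not have a torus as a factor, so Theorem 3 does not apply to it directly. We shall introduce one by replacing $A$ by $\mathbf Z^n\times V$. The following lemma shows that nothing is lost in doing so.

**Lemma 5.** *Let $Y\to B$ be any principal $K(\mathbf Z,2)$-bundle, and let $Y_1\to B_1$ be its pullback along a map for which $H^*(B_1)$ is a free $H^*(B)$-module. Suppose that both bases are connected and have finite dimensional cohomology in each degree. Then the two spectral sequences have non-zero differentials on the same pages, and $P(Y_1)/P(B_1)=P(Y)/P(B)$.*

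**Proof.** Let $S\subseteq H^*(B_1)$ be the span of a homogeneous basis over $H^*(B)$. Its elements are permanent cycles, so multiplication defines a map of spectral sequences $E_q(Y)\otimes S\to E_q(Y_1)$. This is an isomorphism for $q=2$, and hence for all $q\ge 2$. QED

**Theorem 6.** *Let $E$ be a central extension with kernel $\mathbf T$ and quotient a finitely generated abelian group $A$, and define $a$ and $r$ as in the introduction. Suppose that $p=2$ or $a=0$. Then in the Lyndon-Hochschild-Serre spectral sequence, $d_q$ is non-zero if and only if $q=2p^j+1$ with $0\le j<a+r$. The kernel of inflation from $H^*(A)$ to $H^*(E)$ is generated by $\eta_0,\ldots,\eta_{a+r-1}$, and*
$$P(E)=P(A)\,\Phi_{a,r}.$$

**Proof.** Choose a surjection $y\mapsto\bar y$ from $\mathbf Z^n$ to $A$. Let $A'=\mathbf Z^n\times V$, and map $A'$ onto $A$ by $(y,v)\mapsto\bar y+v$. The kernel $K$ of this map is free abelian.

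We claim that $K/pK\to A'/pA'$ is injective. An element of $K\cap pA'$ has the form $(py,0)$ with $p\bar y=0$. Then $\bar y\in V$, and the element is $p$ times $(y,-\bar y)\in K$, which proves the claim. So $H^1(A')\to H^1(K)$ is onto. Since $H^*(K)$ is generated in degree one, the Leray-Hirsch theorem shows that $H^*(A')$ is free over $H^*(A)$.

By Lemma 5, Theorem 3 and Corollary 4, the statements about the differentials and the Poincaré series will follow if the bundle over $BA'$ has type $(a,r)$. The statement about inflation is then automatic, because the image of $d_{2p^j+1}$ in the bottom row is the ideal generated by $\eta_j$.

Write $V=V_0\oplus V_1$, so that the commutator pairing on $V_0$ is non-degenerate. By subtracting elements of $V_0$ from the basis vectors of $\mathbf Z^n$, we may arrange that $\mathbf Z^n$ is orthogonal to $V_0$. The pairing defines a map $\mathbf Z^n\to\operatorname{Hom}(V_1,\mathbf T)$, whose image is the annihilator of $V_2$ and so has dimension $r$. Choose a basis of $\mathbf Z^n$ in which the first $r$ vectors map to independent characters $\lambda_1,\ldots,\lambda_r$ and the others map to the trivial character. Thus
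$$BA'=T^r\times B',\qquad B'=T^{n-r}\times BV_0\times BV_1.$$

A central extension of $A'$ by $\mathbf T$ is determined by its commutator pairing, and its class in $H^3(A';\mathbf Z)$ is additive in the pairing. In our case the pairing is a sum of three parts.

- The part on $\mathbf Z^n\times\mathbf Z^n$ lifts to a real valued pairing, so it contributes zero.
- The part on $V_0$ contributes a class whose reduction we call $\theta_0\in H^3(V_0)$.
- The part between $\mathbf Z^n$ and $V_1$ is given by the sum of the cup products of the $x_i$ with the $\lambda_i$. Modulo $p$ it contributes $\sum_{i\le r}x_iX_i$, where $X_i\in H^2(V_1)$ is, up to sign, the Chern class of $\lambda_i$.

Hence $\eta_0=\theta_0+\sum_{i\le r}x_iX_i$. As the $\lambda_i$ are independent, $H^*(V_1)$ is free over $\mathbf F_p[X_1,\ldots,X_r]$. If $a=0$ then $\theta_0=0$, and conditions (i) and (ii) hold with $Z_i=X_i$.

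Now let $p=2$, and put $\theta_j=Sq_1^j\theta_0$, so that $\eta_j=\theta_j+\sum_ix_iX_i^{2^j}$. We need two facts due to Quillen [10]:

- the sequence $\theta_0,\ldots,\theta_{a-1}$ is regular in $H^*(V_0)$;
- there are homogeneous classes $c_j\in H^*(V_0)$ with $\theta_a=\sum_{j<a}c_j\theta_j$.

We recall the reasons. In symplectic coordinates $\theta_0=Sq^1\sum v_iw_i$. It follows that $\theta_j$, regarded as a function on $V_0\otimes\overline{\mathbf F}_2$, is $y\mapsto\langle y,\phi^{j+1}y\rangle$, where $\phi$ is the Frobenius map. At a common zero of $\theta_0,\ldots,\theta_{a-1}$ the vectors $y,\phi y,\ldots,\phi^ay$ span an isotropic subspace, and so are dependent. Then $y$ lies in one of the finitely many subspaces of dimension $a$ defined over $\mathbf F_2$. The common zeros thus have codimension $a$, which gives the first fact. The extension of $V_0$ has a representation of dimension $2^a$ in which $\mathbf T$ acts by scalar multiplication. Its top Chern class shows that $t^{2^a}$ is a permanent cycle over $BV_0$, which gives the second.

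Define
$$Z_i=X_i^{2^a}+\sum_{j<a}c_jX_i^{2^j}.$$
Then $\eta_a+\sum_{j<a}c_j\eta_j=\sum_ix_iZ_i$, which is condition (ii).

Each $Z_i$ is a monic polynomial in $X_i$ over $H^*(V_0)$. So $H^*(B')$ is free over the polynomial ring on $\theta_0,\ldots,\theta_{a-1},Z_1,\ldots,Z_r$. Filter $H^*(BA')$ by the powers of the ideal $(x_1,\ldots,x_r)$. The leading term of $\eta_j$ is $\theta_j$, so $H^*(BA')$ is a free module for the tensor product of $\Omega$ with a polynomial ring acting through $\eta_0,\ldots,\eta_{a-1}$. This implies condition (i). QED

We turn to finite groups. Let $G$ be a finite $p$-group, and let $C$ be a cyclic central subgroup that properly contains the derived subgroup $G'$. For instance, $G$ may be any group of class two whose centre is cyclic and larger than $G'$.

Let $V$ be the image in $G/C$ of the set of elements of order dividing $p$. The proof below shows that $V$ is a subgroup. Let $V_1$ and $V_2$ be the subgroups of $V$ that are orthogonal, for the commutator pairing, to $V$ and to $G/C$ respectively. As before put $2a=\dim V/V_1$ and $r=\dim V_1/V_2$.

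**Theorem 7.** *With this notation, suppose that $p=2$ or that the elements of order $p$ in $G$ commute. Then*
$$P(G)=\frac{1+s}{(1-s)^{\dim V}}\,\Phi_{a,r}.$$

**Proof.** Let $C$ have order $p^m$, and embed it in $\mathbf T$. Let $E$ be the central product of $G$ and $\mathbf T$ over $C$, and let $A=G/C$. Then $G$ is the kernel of a character $\psi$ of $E$ that restricts to the $p^m$th power map on $\mathbf T$. So $BG$ is the circle bundle over $BE$ with Euler class $c_1(\psi)$.

Since $G'$ is a proper subgroup of $C$, the $p^{m-1}$th power map on $\mathbf T$ is trivial on $G'$. It therefore extends to a character $\psi_0$ of $E$. The character $\chi=\psi\psi_0^{-p}$ factors through $A$, and $c_1(\chi)\equiv c_1(\psi)$ modulo $p$. By the Gysin sequence, $G$ has the same Poincaré series as the circle bundle with Euler class $c_1(\chi)$.

That bundle is $B\tilde E$, where $\tilde E$ is the pullback of $E$ to the group
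$$\tilde A=\{(\alpha,y)\in A\times\mathbf R:\ \chi(\alpha)=e^{2\pi iy}\}\cong\mathbf Z\times\ker(\chi|_A).$$
If $\alpha\in A$ satisfies $p\alpha=0$, then it has a lift $g\in E$ with $g^p=1$. For any such lift $\chi(\alpha)=\psi(g)$, so $\chi(\alpha)=1$ if and only if $g\in G$. The subgroup of $\tilde A$ killed by $p$ is therefore $V$, and
$$P(\tilde A)=(1+s)/(1-s)^{\dim V}.$$
The commutator pairing on $\tilde A$ is pulled back along the surjection $\tilde A\to A$, so $\tilde E$ has the same $a$ and $r$ as $G$. Now apply Theorem 6 to $\tilde E$. QED

**Remark.** Suppose that the class of $G$ in $H^2(G/C;C)$ is zero modulo $p$. Then a generator $u$ of $H^1(C)$ is a permanent cycle, and $H^*(C)$ is free over $\mathbf F_p[t]$ on $1$ and $u$. The spectral sequence for $C\to G\to G/C$ is then the direct sum of two copies of the spectral sequence for $E$, so Theorem 6 gives all of its differentials.

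## Examples.

We begin with two known cases, which serve as checks. The modular group of order $p^{m+2}$, for $m\ge2$, has cyclic centre of order $p^m$ and derived subgroup of order $p$. Here $\dim V=1$, $a=0$ and $r=1$. Since $\Phi_{0,1}=1/(1-s^{2p})$, Theorem 7 gives
$$\frac{1+s}{(1-s)(1-s^{2p})}.$$
For $p=3$ this is series c) in Theorem 9 of [7]. The central product of $C_4$ with an extraspecial group of order $2^{2a+1}$ has $\dim V=2a$ and $r=0$. We obtain
$$\frac{(1+s)\prod_{j=1}^a(1-s^{2^j+1})}{(1-s)^{2a}(1-s^{2^{a+1}})},$$
in agreement with [10].

Next let $m\ge2$, and let $G$ be the central product of $C_{p^{m+1}}$ with the Heisenberg group of order $p^{m(2n+1)}$ over $\mathbf Z/p^m$. Then $\dim V=r=2n$ and $a=0$. For every prime $p$ the spectral sequence for the extension by the centre has exactly $2n$ non-zero differentials, and
$$P(G)=\frac{1+s}{(1-s^2)^{2n}}\sum_{d=0}^{2n}s^{2n-d}\,h_{2n-d}(1-s^2,1-s^{2p},\ldots,1-s^{2p^d})\,\frac{\prod_{b=1}^d(1+s^{2p^b+1})}{1-s^{2p^d}}.$$
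This does not depend on $m$. For $n=1$ it becomes
$$(1+s)\left(\frac{s^2}{1-s^2}+\frac{s\,(2+s^2+s^4+\cdots+s^{2p-2})(1+s^{2p+1})}{(1-s^2)(1-s^{2p})}+\frac{(1+s^{2p+1})(1+s^{2p^2+1})}{(1-s^2)^2(1-s^{2p^2})}\right).$$
For $m=1$ and odd $p$ the argument breaks down at Lemma 2b). In that case $\beta\eta_1\ne0$, so Kudo's theorem produces further differentials.

Theorem 3 also applies to some infinite dimensional groups. Let $K$ be a simple, simply connected compact Lie group of rank $r$, with Weyl group $W$ and exponents $e_1,\ldots,e_r$. Let $\widetilde{LK}$ be the universal central extension of its loop group by $\mathbf T$ [9]. For $K=SU(2)$ this is a Kac-Moody group of rank two, and its cohomology is known (see [1]).

**Proposition 8.** *Suppose that $p$ does not divide the order of $W$. Put $z=s^2$ and $z_b=z^{p^b}$, and let $\nu_d$ be the coefficient of $y^{r-d}$ in*
$$\prod_{i=1}^r\frac{1+yz^{e_i}}{1-z^{e_i+1}}\ \prod_{b=0}^d\frac1{1+yz_b}.$$
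*Then*
$$P(\widetilde{LK})=\sum_{d=0}^r s^{r-d}\,\nu_d\,\frac{(1+sz_1)\cdots(1+sz_d)}{1-z_d}.$$

**Proof.** Let $T$ be a maximal torus of $K$. The space $BLK$ is the Borel construction for the conjugation action of $K$ on itself. The fibres of the Weyl map $K/T\times_WT\to K$ are mod-$p$ acyclic, so $H^*(BLK)=H^*(T\times BT)^W$.

The bundle $B\widetilde{LK}\to BLK$ pulls back to a bundle over $T\times BT$ with class $\sum b_{ij}x_iX_j$. Here the $X_j$ are a basis for $H^2(BT;\mathbf Z)$, and $(b_{ij})$ is the basic inner product on the coroot lattice [9]. Every prime dividing its determinant divides $|W|$. This bundle therefore has type $(0,r)$, with $Z_i=\sum_jb_{ij}X_j$ and $M=\mathbf F_p$.

Taking $W$-invariants is exact, so the spectral sequence over $BLK$ is the invariant part of that over $T\times BT$. The classes $t$ and $\xi_j$ are invariant. Hence the filtration in Theorem 3 and the sequences in Lemma 1a) are equivariant, and it remains only to find the Hilbert series of $N_d^W$.

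By Solomon's theorem [13], $\Omega^W$ is the tensor product of a polynomial algebra on invariants of degrees $e_i+1$ with the exterior algebra on their differentials. The first step in the proof of Lemma 1b) now shows that $N_d^W$ has Hilbert series $\nu_d$. QED
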